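\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Ree}{\mathop{\rm Re}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\cvt}{\Rightarrow_2}
\newcommand{\fin}{\hspace*{\fill}$\bigtriangleup$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{{\bf A necessary and sufficient condition for the central limit theorem for sums sampled by a random walk}}
\author{Claude}
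\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sums of a stationary square integrable random field along a fixed path of a random walk on $\bbZ^d$. With no further assumption on the field or on the walk, we give a necessary and sufficient condition for these sums, divided by $\sqrt n$, to satisfy the central limit theorem with convergence of variances for almost every path. In particular, the weak dependence hypothesis of Guillotin-Plantard \& Prieur (2007) is not needed. For an ergodic field with bounded spectral density and a transient aperiodic walk, the theorem always holds if $d\geq 2$ or if the steps are not integrable. In the remaining case it holds exactly when it does for the unsampled sums. We apply this to the estimation of a mean.
\end{abstract}

\section{Introduction}
Let $(T^x)_{x\in\bbZ^d}$ be a measure preserving action of $\bbZ^d$ on a probability space $(E,{\cal E},\mu)$, and let $f\in\mathbb{L}^2(\mu)$ be real valued and centered. Let $S_0=0$, $S_n=X_1+\dots+X_n$ be a random walk with independent and identically distributed steps in $\bbZ^d$, defined on another space $(\Omega,{\cal A},\bbP)$. This paper concerns the distribution under $\mu$, for a fixed path $\omega$, of
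\begin{equation}\label{sums}
\Sigma_n=\sum_{k=0}^{n-1}f\circ T^{S_k(\omega)}\, .
\end{equation}
We first compare $\Sigma_n$ with its average over the paths (Theorem \ref{comp} of Section \ref{seccomp}). From this we derive our main result (Theorem \ref{main} of Section \ref{secclt}). The central limit theorem with convergence of variances holds for almost every path if and only if it holds under $\bbP\otimes\mu$ and the spectral measure of $f$ passes an explicit series test. For large classes of walks, this leaves no condition on the field except ergodicity and a condition on its covariances (Theorem \ref{trans} and Proposition \ref{rec}).

For $d=1$ and a transient walk, Guillotin-Plantard \& Schneider (2003) obtained the asymptotic normality of $\Sigma_n/\sqrt n$ for martingale differences. Guillotin-Plantard \& Prieur (2007, Theorem 4.1) extended it to $\theta_2$-weakly dependent sequences, under a condition which forces $\theta_2(n)=O(n^{-3/2})$. They regard the local times of the path as deterministic weights and apply a limit theorem for weighted sums. Other theorems for weighted or non-stationary sums, under projective or mixing conditions, are due to Hannan (1973), Peligrad \& Utev (1997) and Merlev\`ede {\it et al.} (2019). Cohen \& Conze (2017) computed the asymptotic variance of (\ref{sums}) for continuous spectral densities, and proved the central limit theorem for commuting automorphisms of compact groups. Cohen \& Conze (2021) give functional versions for independent fields, moving averages and algebraic actions. In all these works the normal limit comes from some form of asymptotic independence of the field.

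Here it comes from the independence of the steps of the walk, although the path is fixed. The principle that a typical choice of weights produces a normal law goes back to Salem \& Zygmund (1954) and Sudakov (1978). Bobkov \& G\"otze (2007) developed it for uncorrelated variables observed at times drawn from prescribed consecutive intervals. We use the martingale of Gordin \& Lif\v{s}ic (1978). Such martingales are usually applied under $\bbP\otimes\mu$, or with the point of $E$ fixed and the path random, as in Derriennic \& Lin (2007). We view ours as a martingale with values in $\mathbb{L}^2(\mu)$, and show that its behaviour along a fixed path is governed by the largest eigenvalue of its covariance operator.

Section \ref{secdef} contains the definitions. Section \ref{secex} gives examples, one of which shows that $1/\log\log n$ is the critical decay of the correlations. Section \ref{secpar} deals with the estimation of a mean. Theorem \ref{comp} is proved in the Appendix.

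\section{Definitions}\label{secdef}
We take for $\Omega$ the space of sequences of steps, with shift $\vartheta$ and filtration $\cF_n=\sigma(X_1,\dots,X_n)$. We write $\bbE$ for the expectation with respect to $\bbP$, and $\bbE_\mu$ for the one with respect to $\mu$. The norm and scalar product of $\mathbb{L}^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The constant $C$ may change at each occurrence. Set
$$\sigma_n=\|\Sigma_n\|\, ,\qquad s_n=(\bbE\,\sigma_n^2)^{1/2}\, ,\qquad V_n=\bbE\,\Sigma_n\, .$$
Thus $\sigma_n$ is a function on $\Omega$ and $V_n$ is a function on $E$. For $d=1$, the unsampled sums are $U_n=\sum_{x=0}^{n-1}f\circ T^x$.

The Green function of the walk is $G(0,x)=\sum_{k\geq0}\bbP(S_k=x)$. The walk is {\it aperiodic} if its possible steps generate the group $\bbZ^d$. Let $\cI$ be the $\sigma$-algebra of the sets which are invariant modulo $\mu$ under $T^x$ for every possible step $x$. It is trivial when the action is ergodic and the walk is aperiodic.

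The spectral measure $\nu$ of $f$, on $\bbT^d=(\bbR/2\pi\bbZ)^d$, is given by
$$r(x)=\bbE_\mu(f\; f\circ T^x)=\int e_x\,d\nu\, ,\qquad e_x(\theta)=e^{ix\cdot\theta}\, .$$
Let $\cH$ be the closed real linear span of the $f\circ T^x$. The map $f\circ T^x\mapsto e_x$ extends to a unitary map $g\mapsto\hat g$ from the complexification of $\cH$ onto $\mathbb{L}^2(\nu)$. The elements of $\cH$ are characterized by $\hat g(-\theta)=\overline{\hat g(\theta)}$.

\begin{defn}
Let $\varphi=\bbE\, e_{X_1}$, $\psi=|1-\varphi|$ and $w=(1-|\varphi|^2)/\psi^2$, with $w=+\infty$ where $\psi=0$. We set $\tau^2=\int w\,d\nu$ and, for $j\geq1$,
$$q_j=\sup_{\theta_0\in\bbT^d}\ \int_{\{\theta\,:\ \psi(\theta-\theta_0)\,\leq\, 2^{-j}\,<\,\psi(\theta)\}}w\,d\nu\, .$$
\end{defn}
Roughly, $q_j$ is the largest part of $\tau^2$ carried by frequencies which the walk cannot tell apart in $2^j$ steps. We shall use two conditions:
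\begin{itemize}
\item[$(H_1)$] $\sup_{n\geq 1}s_n^2/n<\infty$.
\item[$(H_2)$] $\sum_{j\geq1}\exp(-\eps/q_j)<\infty$ for every $\eps>0$, where $\exp(-\eps/0)=0$.
\end{itemize}

\begin{defn}
For $0\leq\sigma^2<\infty$, we write $Z_n\cvt\cN(0,\sigma^2)$ if $Z_n$ converges in distribution to $\cN(0,\sigma^2)$ and the second moment of $Z_n$ tends to $\sigma^2$. Here $\cN(0,0)$ is the unit mass at $0$.
\end{defn}

\section{Comparison of the sampled sums with their average over the paths}\label{seccomp}

\begin{theo}\label{comp}
Assume $(H_1)$. Then $\tau^2<\infty$, and the following holds.
\begin{itemize}
\item[(a)] $(\sigma_n^2-s_n^2)/n$ tends to $0$ $\bbP$-almost surely if and only if $(H_2)$ is satisfied.
\item[(b)] There is an $\cI$-measurable function $\eta\geq0$, with $\bbE_\mu\eta=\tau^2$, such that under $(H_2)$, for $\bbP$-almost every $\omega$ and every $t\in\bbR$,
\begin{equation}\label{merge}
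\bbE_\mu\exp\Big(\frac{it\Sigma_n}{\sqrt n}\Big)-\bbE_\mu\exp\Big(\frac{itV_n}{\sqrt n}-\frac{t^2\eta}{2}\Big)\xrightarrow[n\to+\infty]{}0\, .
\end{equation}
\item[(c)] If we only assume that $q_j\to0$, the convergences in (a) and (b) hold in $\bbP$-probability.
\end{itemize}
\end{theo}

\noindent{\bf Remarks:}
\begin{itemize}
\item The second term of (\ref{merge}) does not depend on $\omega$, and (\ref{merge}) can be integrated in $\omega$. Hence, under $(H_1)$ and $(H_2)$, $\Sigma_n/\sqrt n$ converges to a given law for almost every path if and only if it does so under $\bbP\otimes\mu$.
\item Condition $(H_2)$ has the form of the criterion of Prokhorov (1959) for the strong law of large numbers. It holds if $q_j=o(1/\log j)$ or if $\sum q_j^2<\infty$. It fails if $\liminf q_j\log j>0$.
\end{itemize}

\section{Central limit theorem for a stationary field sampled by a random walk}\label{secclt}
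\subsection{The main result}
In the next theorem the action, the walk and the centered function $f\in\mathbb{L}^2(\mu)$ are arbitrary.

\begin{theo}\label{main}
Let $0\leq\sigma^2<\infty$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] For $\bbP$-almost every $\omega$, $\Sigma_n/\sqrt n\cvt\cN(0,\sigma^2)$ under $\mu$.
\item[(ii)] $(H_2)$ holds, and $\Sigma_n/\sqrt n\cvt\cN(0,\sigma^2)$ under $\bbP\otimes\mu$.
\end{itemize}
If $\cI$ is trivial, they are also equivalent to:
\begin{itemize}
\item[(iii)] $(H_2)$ holds, $\tau^2\leq\sigma^2$, and $V_n/\sqrt n\cvt\cN(0,\sigma^2-\tau^2)$ under $\mu$.
\end{itemize}
\end{theo}

For a walk with a drift on $\bbZ$, $V_n$ can be replaced by the unsampled sums.

\begin{cor}\label{drift}
Let $d=1$ and let $T$ be ergodic. Assume that the walk is aperiodic, with integrable steps of mean $m\neq0$. Then (i) holds for some $\sigma^2$ if and only if $(H_2)$ holds and $U_n/\sqrt n\cvt\cN(0,\gamma^2)$ for some $\gamma^2$. In that case $\sigma^2=\tau^2+\gamma^2/|m|$.
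\end{cor}

For a transient walk and a bounded spectral density, $(H_2)$ is automatic.

\begin{theo}\label{trans}
Assume that the action is ergodic, that $\nu$ has a bounded density, and that the walk is transient and aperiodic.
\begin{itemize}
\item[(a)] If $d\geq2$ or $\bbE|X_1|=\infty$, then $\Sigma_n/\sqrt n\cvt\cN(0,\tau^2)$ for $\bbP$-almost every $\omega$. Moreover $\tau^2>0$ unless $f=0$.
\item[(b)] Let $d=1$ and $\bbE|X_1|<\infty$, so that $m=\bbE X_1\neq0$. Then $\Sigma_n/\sqrt n$ converges in distribution to $\cN(0,\sigma^2)$ for $\bbP$-almost every $\omega$ if and only if $\sigma^2\geq\tau^2$ and $U_n/\sqrt n$ converges in distribution to $\cN(0,|m|(\sigma^2-\tau^2))$.
\end{itemize}
\end{theo}

The proofs are given in Subsection \ref{secproof}.

\medskip
\noindent{\bf Remarks:}\\
{\bf 1.} These results contain Theorem 4.1 of Guillotin-Plantard \& Prieur (2007). Their condition $(A_3)$ gives
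$$\|\bbE_\mu(f\circ T^n\,|\,f\circ T^x,\ x\leq0)\|\leq\theta_2(n)=O(n^{-3/2})\, .$$
So $r$ is summable, and $U_n/\sqrt n\cvt\cN(0,\gamma^2)$ by Gordin (1969). Since $\theta_2(n)\to0$, the factor generated by $f$ is mixing. All this remains true for $T^a$, where $a\bbZ$ is the group generated by the steps. One concludes with Theorem \ref{trans} (a), or with Proposition \ref{suff} and Corollary \ref{drift}.

\noindent{\bf 2.} Apart from $(A_3)$, their theorem assumes that $\sigma^2(f)=2\sum_xG(0,x)r(x)-r(0)$ is finite and positive. If this series converges absolutely, $(H_1)$ and $(H_2)$ hold by Proposition \ref{suff}. Convergence in distribution for almost every path is then equivalent to convergence in distribution under $\bbP\otimes\mu$.

\noindent{\bf 3.} Theorem \ref{main} includes the convergence of the variances. This is no restriction for Gaussian fields, so the conditions on $\nu$ cannot be weakened. Convergence in distribution alone is characterized by (\ref{merge}) when $(H_1)$ and $(H_2)$ hold. We do not characterize it for non-Gaussian fields when one of them fails.

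\subsection{Computation of the variance}
For $\theta$ such that $\psi(\theta)>0$, the sequence
$$M_n=\sum_{k=1}^ne_{S_{k-1}}\,\frac{e_{X_k}-\varphi}{1-\varphi}\, ,$$
evaluated at $\theta$, is a complex martingale with $\bbE|M_n|^2=nw$. By Doob's inequality, $M_n^*=\max_{k\leq n}|M_k|$ satisfies $\bbE (M_n^*)^2\leq4nw$. We have $\hat\Sigma_n=\sum_{k<n}e_{S_k}$ and $\hat V_n=\sum_{k<n}\varphi^k$, so that $|\hat V_n|\leq\min(n,2/\psi)$. Telescoping and summation by parts give
\begin{equation}\label{ident}
\begin{split}
\hat\Sigma_n-\hat V_n&=M_n-\frac{e_{S_n}-\varphi^n}{1-\varphi}
=\sum_{k=1}^n(1-\varphi^{n-k})(M_k-M_{k-1})\\
&=(1-\varphi)\sum_{k=1}^{n-1}\varphi^{n-1-k}M_k\, .
\end{split}
\end{equation}
The first proposition does not rely on Theorem \ref{comp}, and is used in its proof.

\begin{pr}\label{var}
$(H_1)$ holds if and only if $\tau^2<\infty$ and $\|V_n\|^2=O(n)$. In that case
\begin{equation}\label{varsplit}
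s_n^2=\|V_n\|^2+n\tau^2+o(n)\, ,
\end{equation}
and for every $y>0$,
\begin{equation}\label{low}
\nu(\psi\leq y)\leq Cy\, ,\qquad\int_{\psi>y}\psi^{-2}\,d\nu\leq C/y\, .
\end{equation}
\end{pr}
\noindent{\bf Proof of Proposition \ref{var}:} Where $\psi=0$ we have $\hat\Sigma_n=\hat V_n=n$. Hence, by (\ref{ident}),
$$\frac{s_n^2-\|V_n\|^2}{n}=\int_{\psi>0}w\ \frac1n\sum_{k=0}^{n-1}|1-\varphi^k|^2\,d\nu\, .$$
The average in the integral is at most $4$, and tends to $1$ where $w>0$. So the integral tends to $\int_{\psi>0}w\,d\nu$, whether this is finite or not. Next, $|\hat V_n-n|\leq n^2\psi/2$, which gives $n^2\nu(\psi\leq1/n)\leq4\|V_n\|^2$. If $\|V_n\|^2=O(n)$, we get the first bound in (\ref{low}), and in particular $\nu(\psi=0)=0$. The second bound follows by summing over the sets $\{2^ly<\psi\leq2^{l+1}y\}$, $l\geq0$. These facts prove all the assertions. \fin

When $\tau^2<\infty$, we put
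\begin{equation}\label{shell}
b_i=\Big(\int_{2^{-i-1}<\psi\leq2^{-i}}w\,d\nu\Big)^{1/2}\, ,\qquad b_j^*=\sum_{i<j}2^{(i-j)/2}b_i\, .
\end{equation}
The sequence $(b_i)$ is square summable, and so is $(b_j^*)$ by Young's inequality.

\begin{pr}\label{ui}
If $\sigma_n^2/n$ has a finite limit with positive probability, then it converges to a constant almost surely and in $\mathbb{L}^1(\bbP)$. Moreover $(H_1)$ and $(H_2)$ hold.
\end{pr}
\noindent{\bf Proof of Proposition \ref{ui}:} Since $\mu$ is invariant, $\|\Sigma_{k+n}-\Sigma_k\|=\sigma_n\circ\vartheta^k$. The upper and lower limits of $\sigma_n/\sqrt n$ are thus shift invariant, hence almost surely constant. Choose $\kappa>\|f\|$ with $\bbP(\sup_k\sigma_k/\sqrt k>\kappa)\leq1/2$. Let $p_l=\bbP(\max_{k\leq n}\sigma_k>2l\kappa\sqrt n)$. At the first time $k$ at which $\sigma_k>2l\kappa\sqrt n$, we have $\sigma_k\leq(2l+1)\kappa\sqrt n$. The strong Markov property at this time gives $p_{l+1}\leq p_l/2$. Therefore $(\sigma_n^2/n)$ is uniformly integrable and converges in $\mathbb{L}^1(\bbP)$. This gives $(H_1)$, and Theorem \ref{comp} (a) gives $(H_2)$. \fin

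\begin{pr}\label{suff}
$(H_1)$ and $(H_2)$ hold in each of the following cases.
\begin{itemize}
\item[1.] The walk is transient and $\nu$ has a bounded density.
\item[2.] $\sum_xG(0,x)|r(x)|<\infty$. In this case $\sigma_n^2/n\to2\sum_xG(0,x)r(x)-r(0)$ almost surely.
\end{itemize}
\end{pr}
\noindent{\bf Proof of Proposition \ref{suff}:} 1. By Parseval's identity,
$$s_n^2\leq C\sum_{k,l<n}\bbP(S_k=S_l)\leq CG(0,0)\,n\, ,$$
which is $(H_1)$. This applies in particular to an orthonormal field, so (\ref{low}) holds for the Lebesgue measure. By translation invariance, the sets in the definition of $q_j$ have $\nu$-measure at most $C2^{-j}$. As $w\leq2/\psi$,
$$q_j\leq\sum_{i<j}\min(b_i^2,C2^{i-j})\leq Cb_j^*\, .$$
So $\sum q_j^2<\infty$, and $(H_2)$ holds.

2. The limit is that of Proposition 4.1 in Guillotin-Plantard \& Prieur (2007). To obtain it, write $\sigma_n^2=nr(0)+2\sum_{l\geq1}\sum_{0\leq k<n-l}r(S_l)\circ\vartheta^k$. Apply Birkhoff's theorem to $r(S_l)$ for $l\leq L$, and to $\sum_{l>L}|r(S_l)|$, whose mean tends to $0$ as $L\to\infty$. Proposition \ref{ui} then gives $(H_1)$ and $(H_2)$. \fin

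\begin{pr}\label{vn}
Let $d=1$, and let the walk be aperiodic with integrable steps of mean $m>0$. Then $(H_1)$ holds if and only if $\|U_n\|^2=O(n)$. In that case $\|V_n-m^{-1}U_{[mn]}\|=o(\sqrt n)$, where $[\,\cdot\,]$ is the integer part.
\end{pr}
\noindent{\bf Proof of Proposition \ref{vn}:} We have $\varphi(\theta)=e^{im\theta}+o(\theta)$, and $\psi$ vanishes only at $0$. So $\psi(\theta)$ is comparable to $|\theta|$ on $[-\pi,\pi]$. The condition $\|U_n\|^2=O(n)$ is $(H_1)$ for the walk $S_k=k$. By (\ref{low}), each of the two conditions therefore implies
\begin{equation}\label{lin}
\nu(|\theta|\leq y)\leq Cy\, ,\qquad \int_{|\theta|>y}\theta^{-2}d\nu\leq C/y\, .
\end{equation}
Conversely, assume (\ref{lin}). Then $\int\min(x^2,\theta^{-2})\,d\nu\leq C|x|$, whence $\|U_n\|^2=O(n)$. Also $1-|\varphi|^2\leq2\Ree(1-\varphi)$, so $w\leq C\,\bbE\min(X_1^2,\theta^{-2})$ and $\tau^2\leq C\,\bbE|X_1|<\infty$.

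Fix $A>0$. Uniformly for $|\theta|\leq A/n$, both $\hat V_n/n$ and $\hat U_{[mn]}/(mn)$ equal $\int_0^1e^{imn\theta s}ds+o(1)$. Elsewhere, $\hat V_n$ and $\hat U_{[mn]}$ are bounded by $C/|\theta|$. By (\ref{lin}), $\|V_n-m^{-1}U_{[mn]}\|^2\leq o(n)+Cn/A$. As $A$ is arbitrary, this proves the approximation. Then $(H_1)$ follows from Proposition \ref{var}. \fin

\subsection{Proofs of Theorem \ref{main}, Corollary \ref{drift} and Theorem \ref{trans}}\label{secproof}
\noindent{\bf Proof of Theorem \ref{main}:} Assume (i). Proposition \ref{ui} gives $(H_2)$ and $s_n^2/n\to\sigma^2$. Integrating the characteristic functions in $\omega$ gives (ii). Conversely, (ii) contains $(H_1)$ and $(H_2)$, so (i) follows from Theorem \ref{comp} and the first remark after it.

Let $\cI$ be trivial. Each of (i) and (iii) implies $(H_1)$ and $(H_2)$, by Propositions \ref{ui} and \ref{var} respectively. Under these conditions $\eta=\tau^2$, and (\ref{merge}) reads
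\begin{equation}\label{mergerg}
\bbE_\mu e^{it\Sigma_n/\sqrt n}-e^{-t^2\tau^2/2}\,\bbE_\mu e^{itV_n/\sqrt n}\longrightarrow0\, .
\end{equation}
Moreover $\sigma_n^2=\|V_n\|^2+n\tau^2+o(n)$ almost surely, by (\ref{varsplit}) and Theorem \ref{comp} (a). So (i) and (iii) are equivalent. \fin

\noindent{\bf Proof of Corollary \ref{drift}:} Changing $(T,X_k)$ into $(T^{-1},-X_k)$ affects neither $\Sigma_n$ nor the law of $U_n$, so we may suppose $m>0$. The sequence $[mn]$ has bounded gaps. By Proposition \ref{vn}, (iii) is thus equivalent to the stated condition, with $\sigma^2-\tau^2=\gamma^2/m$. \fin

\noindent{\bf Proof of Theorem \ref{trans}:} By Proposition \ref{suff}, $(H_1)$ and $(H_2)$ hold. Part (b) follows from (\ref{mergerg}) and Proposition \ref{vn}, as in the previous proof.

For (a) we use the renewal theorem (Spitzer, 1964, Section 24): if a transient aperiodic walk has $d\geq2$ or $\bbE|X_1|=\infty$, then $G(0,x)\to0$ as $|x|\to\infty$. Let $G_n(x)=\sum_{k<n}\bbP(S_k=x)$. Since $\sum_xG_n(x)=n$, for every $A>0$,
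$$\|V_n\|^2\leq C\sum_xG_n(x)^2\leq C\sum_{|x|\leq A}G(0,x)^2+Cn\sup_{|x|>A}G(0,x)\, .$$
Hence $\|V_n\|^2=o(n)$, and (iii) holds with $\sigma^2=\tau^2$. Finally the walk has two distinct possible steps $x,x'$, and $|\varphi(\theta)|=1$ forces $(x-x')\cdot\theta\in2\pi\bbZ$. So $w>0$ almost everywhere, and $\tau^2>0$ if $f\neq0$. \fin

\section{Examples}\label{secex}
\subsection{Example 1: a system of zero entropy}
Let $T(y,z)=(y+\sqrt2,z+y)$ on $(\bbR/\bbZ)^2$ with the Lebesgue measure, and let $f(y,z)=\sqrt2\cos2\pi z$. This system is ergodic and is not weakly mixing. The functions
$$f\circ T^x(y,z)=\sqrt2\cos2\pi\big(z+xy+x(x-1)/\sqrt2\big)$$
are orthonormal. Hardy \& Littlewood (1914) proved that $\sum_{x<n}e^{2\pi i(\alpha x^2+\beta x)}=O(\sqrt n)$, uniformly in $\beta$, when $\alpha$ is an irrational with bounded partial quotients. So $U_n/\sqrt n$ is uniformly bounded with variance $1$, and has no normal limit. By Theorem \ref{trans}, the sums sampled by a transient aperiodic walk are asymptotically normal for almost every path if and only if $\bbE|X_1|=\infty$. The limit variance is then $2G(0,0)-1$, by Proposition \ref{suff}.

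\subsection{Example 2: the critical decay of the correlations}
Let $d=1$, $\bbE X_1^2<\infty$, $\bbE X_1\neq0$ and $|\varphi|<1$ on $\bbT\setminus\{0\}$. Steps uniform on $\{1,2\}$ are an example. Let $T$ be ergodic, and suppose that $U_n/\sqrt n\cvt\cN(0,\gamma^2)$. Put $Q_j=\sup_\theta\nu([\theta,\theta+2^{-j}])$.

Here $\psi(\theta)$ is comparable to $|\theta|$, and $w$ lies between two positive constants on $\bbT\setminus\{0\}$. With (\ref{lin}), we get $q_j\leq CQ_j$ and $Q_j\leq C(q_j+2^{-j})$. By Corollary \ref{drift} and the elementary inequality (\ref{stab}) below, (i) holds for some $\sigma^2$ if and only if
$$\sum_j\exp(-\eps/Q_j)<\infty\quad\mbox{for every }\eps>0\, .$$
This condition does not depend on the walk. With $N=2^j$, the usual bounds on the Fej\'er kernel show that $Q_j$ is comparable to
$$\sup_\theta\ \frac1{N^2}\sum_{0\leq x,x'<N}r(x-x')\,e^{-i(x-x')\theta}\, .$$
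So the condition is satisfied as soon as $r(x)=o(1/\log\log|x|)$.

One cannot replace $o$ by $O$. Take $r(x)=(-1)^x/\log\log(|x|+16)$. As $|r|$ is convex and decreases to $0$ on the nonnegative integers, $r$ is the covariance of a stationary mixing Gaussian sequence. The series $\sum r(x)$ converges, so $\|U_n\|^2/n$ converges and $U_n/\sqrt n\cvt\cN(0,\gamma^2)$. Since $Q_j\to0$, Theorem \ref{comp} (c) and Proposition \ref{vn} give $\Sigma_n/\sqrt n\cvt\cN(0,\tau^2+\gamma^2/|\bbE X_1|)$ under $\bbP\otimes\mu$. But the choice $\theta=\pi$ shows that $\liminf Q_j\log j>0$, so $(H_2)$ fails. By Proposition \ref{ui}, for almost every path, the laws $\cN(0,\sigma_n^2/n)$ of $\Sigma_n/\sqrt n$ do not converge.

\subsection{Example 3: recurrent walks and symmetric walks}
For these walks the convergence of the variance is enough.

\begin{pr}\label{rec}
Let $\cI$ be trivial, and let the walk be recurrent or symmetric. Then (i) holds if and only if $\sigma_n^2/n\to\sigma^2$ almost surely. In that case $\sigma^2=\tau^2$.
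\end{pr}
\noindent{\bf Proof of Proposition \ref{rec}:} Suppose that $\sigma_n^2/n\to\sigma^2$. By Propositions \ref{ui} and \ref{var}, $(H_1)$ and $(H_2)$ hold and $\|V_n\|^2/n\to\sigma^2-\tau^2$. In view of (iii), it suffices to show that this limit is $0$.

For a symmetric walk, $|\hat V_n|^2/n\leq2/\psi=1+w$, and dominated convergence applies.

For a recurrent walk, fix $A\geq1$. With $N=2^j$, let $B_j=\{1/A<N\psi\leq A\}$. Each $\theta$ lies in a bounded number of the $B_j$, so $\sum_j N^{-1}\,\bbE\int_{B_j}(M_N^*)^2d\nu<\infty$. Hence $\int_{B_j}(M_N^*)^2d\nu=o(N)$ almost surely. If $S_n=0$ and $N/2<n\leq N$, then (\ref{ident}) gives $\hat\Sigma_n=M_n$, and therefore $|\hat V_n|\leq(1+A)M_N^*$ on $B_j$. By (\ref{low}), the integral of $|\hat V_n|^2$ outside $B_j$ is at most $CN/A$. Letting $n$ run through the zeros of a typical path, we obtain $\sigma^2-\tau^2\leq C/A$, and $A$ is arbitrary. \fin

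\section{Application to parametric estimation by random sampling}\label{secpar}
Let $(\xi_x)_{x\in\bbZ}$ be a stationary square integrable sequence with unknown mean. Following Deniau {\it et al.} (1988), estimate this mean by $\hat m_n=n^{-1}\sum_{k=1}^n\xi_{S_k}$, where the steps are positive integers. Guillotin-Plantard \& Prieur (2007) proved that $\hat m_n$ is asymptotically normal under their dependence condition. If the gaps are not integrable, no such condition is required.

\begin{cor}\label{est}
Let $(\xi_x)$ be ergodic and non constant, with a bounded spectral density. Assume that the possible steps have greatest common divisor $1$ and that $\bbE X_1=\infty$. Then, for $\bbP$-almost every $\omega$,
$$\sqrt n\,(\hat m_n-\bbE_\mu\xi_0)\cvt\cN(0,\tau^2)\, ,\qquad\mbox{with }\tau^2>0\, .$$
If the $\xi_x$ are uncorrelated, then $\tau^2=\Var\xi_0$.
\end{cor}
\noindent{\bf Proof of Corollary \ref{est}:} Use Theorem \ref{trans} (a) with the shift and $f=\xi_0-\bbE_\mu\xi_0$. In the uncorrelated case $\sigma_n^2=n\Var\xi_0$, because the $S_k$ are distinct. \fin

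By Example 1, the statement becomes false for every such law of the gaps with a finite mean.

\section{Appendix}
We now prove Theorem \ref{comp}. Condition $(H_1)$ is in force throughout, so $\tau^2<\infty$ and (\ref{low}) holds. We always write $N=2^j$, $j\geq1$, and often omit the dependence on $j$. A sequence $(R_j)$ of random variables is called {\it negligible} if $\sum_j\bbP(|R_j|>\eps)<\infty$ for every $\eps>0$. It then tends to $0$ almost surely. The letter $Z$ denotes a standard normal variable. For $a,b\geq0$ and $\eps,p>0$, we have
\begin{equation}\label{stab}
e^{-\eps/(a+b)}\leq e^{-\eps/(2a)}+e^{-\eps/(2b)}\leq e^{-\eps/(2a)}+C(\eps,p)\,b^p\, .
\end{equation}

For each possible step $x$, define $u_x\in\cH$ by $\hat u_x=(e_x-\varphi)/(1-\varphi)$. This is legitimate because $\bbE\int|\hat u_{X_1}|^2d\nu=\tau^2$. Let $\Pi_j$ be the orthogonal projection of $\cH$ which multiplies $\hat g$ by $\one_{\{\psi>1/N\}}$. It commutes with the action. Set
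$$D_k=u_{X_k}\circ T^{S_{k-1}}\, ,\qquad\zeta_k=\|u_{X_k}\|\, ,\qquad\Delta_k=\frac{\Pi_jD_k}{\sqrt N}\, ,\qquad Y_n=\sum_{k=1}^n\Delta_k\, .$$
Then $(Y_n)$ is an $\cH$-valued martingale, with $\sqrt N\,\hat Y_n=\one_{\{\psi>1/N\}}M_n$ and $\bbE\|Y_k-Y_l\|^2\leq\tau^2|k-l|/N$.

The norm $\|\Delta_k\|$ is a function of $X_k$ alone, and (\ref{low}) gives $\sqrt N\|\Delta_k\|\leq\min(\zeta_k,C\sqrt N)$. Since $\sum_j2^{-j/2}\min(\zeta,2^{j/2})^3\leq C\zeta^2$ for all $\zeta\geq0$, the numbers
$$L_j=N\,\bbE\|\Delta_1\|^3+N^{-1/2}$$
satisfy $\sum_jL_j<\infty$.

\begin{lem}\label{approx}
The two following sequences are negligible:
$$\max_{n\leq N}\Big\|\frac{\Sigma_n-V_n}{\sqrt N}-Y_n\Big\|\, ,\qquad
\max_{n\leq N}\Big|\frac{\sigma_n}{\sqrt N}-\Big(\frac{\|V_n\|^2}{N}+\|Y_n\|^2\Big)^{1/2}\Big|\, .$$
\end{lem}
\noindent{\bf Proof of Lemma \ref{approx}:} Fix $A\geq1$. Write $g=g'+g''$ for the orthogonal decomposition of $g\in\cH$ along $\{\psi\leq A/N\}$ and $\{\psi>A/N\}$. By the first equality of (\ref{ident}) and by (\ref{low}), the vectors $(\Sigma_n''-V_n'')/\sqrt N-Y_n''$ and $V_n''/\sqrt N$ have norm at most $CA^{-1/2}$.

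By the last equality of (\ref{ident}), and because $\one_{\{\psi>1/N\}}\leq N\psi$, the vectors $(\Sigma_n'-V_n')/\sqrt N$ and $Y_n'$ have norm at most $\rho_j$ for $n\leq N$, where
$$\rho_j^2=\frac1N\int_{N\psi\leq A}(N\psi)^2(M_N^*)^2\,d\nu\, .$$
Doob's inequality gives $\sum_j\bbE\rho_j^2\leq CA^2\tau^2$, so $(\rho_j)$ is negligible.

The first maximum is thus at most $C(A^{-1/2}+\rho_j)$. So is the second, as one sees by comparing $\Sigma_n/\sqrt N$ with the orthogonal sum $V_n'/\sqrt N+Y_n''$. Since $C$ does not depend on $A$, the lemma follows. \fin

For $g\in\cH$, let $g\otimes g$ be the operator $\langle\cdot,g\rangle g$. We introduce the covariance operators
$$K_k=N\,\bbE(\Delta_{k+1}\otimes\Delta_{k+1}\,|\,\cF_k)\, ,\qquad\bar K=\frac1N\sum_{k=0}^{N-1}\bbE K_k\, ,$$
and we denote by $\lambda_j$ the operator norm of $\bar K$. These operators are nonnegative, and they all have the same trace $\int_{\psi>1/N}w\,d\nu\leq\tau^2$. On $\mathbb{L}^2(\nu)$, the operators $K_k$ and $\bar K$ have the kernels $c(\theta,\theta')e_{S_k}(\theta-\theta')$ and $c(\theta,\theta')a_N(\theta-\theta')$, where
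$$c(\theta,\theta')=\one_{\{\psi(\theta)>1/N,\ \psi(\theta')>1/N\}}\ \bbE\big(\hat u_{X_1}(\theta)\overline{\hat u_{X_1}(\theta')}\big)\, ,\qquad a_N=\frac1N\sum_{k=0}^{N-1}\varphi^k\, .$$
We have
\begin{equation}\label{ker}
|c(\theta,\theta')|^2\leq w(\theta)w(\theta')\, ,\qquad|a_N-1|\leq N\psi\, ,\qquad|a_N|\leq2/(N\psi)\, .
\end{equation}
The Hilbert--Schmidt norm $\|\cdot\|_\HS$ of an operator is the norm of its kernel in $\mathbb{L}^2(\nu\otimes\nu)$. For $i\geq-1$, let $F_i=\{(\theta,\theta'):2^{-i-1}<\psi(\theta-\theta')\leq2^{-i}\}$, and put
$$h_i=\Big(\iint_{F_i}w(\theta)w(\theta')\,d\nu(\theta)\,d\nu(\theta')\Big)^{1/2}\, ,\qquad\delta_j=\sum_{i\geq-1}2^{-|i-j|/8}h_i\, .$$
As $\sum h_i^2\leq\tau^4$, Young's inequality gives $\sum\delta_j^2<\infty$. The next lemma allows us to replace $K_k$ by $\bar K$ against slowly varying operators.

\begin{lem}\label{aver}
Let $A_0,\dots,A_{N-1}$ be random Hilbert--Schmidt operators on $\cH$, possibly defined on an extension of $\Omega$. Assume that $\|A_k\|_\HS\leq1$ and $\bbE\|A_k-A_l\|_\HS^2\leq|k-l|/N$. Then
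$$R=\frac1N\sum_{k=0}^{N-1}\langle K_k-\bar K,A_k\rangle_\HS\qquad\mbox{satisfies}\qquad\bbE R^4\leq C\delta_j^4\, .$$
\end{lem}
\noindent{\bf Proof of Lemma \ref{aver}:} In this proof $e_{S_k}$, $a_N$, $\varphi$ and $\psi$ are evaluated at $\theta-\theta'$. The kernel of $K_k-\bar K$ vanishes where $\psi=0$. So $R=\sum_iR_i$, where $R_i$ is obtained by restricting this kernel to $F_i$. We have $|R_i|\leq2h_i$. It is enough to prove that
\begin{equation}\label{Ri}
(\bbE|R_i|^2)^{1/2}\leq C2^{-|i-j|/4}h_i\, .
\end{equation}
Indeed, this gives $(\bbE|R_i|^4)^{1/4}\leq C2^{-|i-j|/8}h_i$, and we conclude by Minkowski's inequality.

Let $i\geq j$. On $F_i$ we have $\bbE|e_{S_k}-1|^2=2\Ree(1-\varphi^k)\leq2N\psi\leq2^{j-i+1}$ and $|a_N-1|\leq2^{j-i}$. The Cauchy--Schwarz inequality yields (\ref{Ri}).

Let $i<j$. On $F_i$ we have $|a_N|\leq2^{i-j+2}$, which settles the contribution of $\bar K$. For that of the $K_k$, cut $\{0,\dots,N-1\}$ into blocks $J$ of length $\ell=2^{\lceil(i+j)/2\rceil}$. In each block, replace $A_k$ by its value at the first index. The error in $\mathbb{L}^2(\bbP)$ is at most $h_i\sqrt{\ell/N}\leq C2^{(i-j)/4}h_i$. Moreover, on $F_i$,
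$$\bbE\Big|\frac1\ell\sum_{k\in J}e_{S_k}\Big|^2=\frac1{\ell^2}\Big(2\Ree\sum_{n=1}^{\ell}\sum_{k=0}^{n-1}\varphi^k-\ell\Big)\leq\frac4{\ell\psi}\leq8\cdot2^{(i-j)/2}\, .$$
By the Cauchy--Schwarz inequality, the modified average over each block has norm at most $C2^{(i-j)/4}h_i$ in $\mathbb{L}^2(\bbP)$. This proves (\ref{Ri}). \fin

\begin{lem}\label{spec}
We have $\lambda_j\leq q_j+C\delta_j$ and $q_j\leq2\lambda_j+C(\delta_j+b_j^*)$. Consequently, $(H_2)$ holds if and only if $\sum_j\exp(-\eps/\lambda_j)<\infty$ for every $\eps>0$.
\end{lem}
\noindent{\bf Proof of Lemma \ref{spec}:} For $p\in\{1,4\}$, let $K^{(p)}$ be the operator on $\mathbb{L}^2(\nu)$ with kernel $c(\theta,\theta')\one_{\{\psi(\theta-\theta')\leq p/N\}}$. By (\ref{ker}), $\|\bar K-K^{(p)}\|_\HS\leq C\delta_j$. For $g,h\in\mathbb{L}^2(\nu)$,
$$|c(\theta,\theta')g(\theta')h(\theta)|\leq\tfrac12\big(w(\theta)|g(\theta')|^2+w(\theta')|h(\theta)|^2\big)\, .$$
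Integrate over the set where $\psi(\theta-\theta')\leq1/N<\min(\psi(\theta),\psi(\theta'))$. We find that $K^{(1)}$ has norm at most $q_j$, which gives the first inequality.

For the second one, fix $\theta_0$ and let
$$B=\{\theta:\psi(\theta-\theta_0)\leq1/N<\psi(\theta)\}\, ,\qquad B'=B\cap\{1-|\varphi|^2\geq8/N\}\, .$$
The function $\sqrt\psi$ is even and subadditive. The latter follows from the identity $1-ab=(1-a)+(1-b)-(1-a)(1-b)$, the bound $\bbE|1-e_{X_1}|^2\leq2\psi$ and the Cauchy--Schwarz inequality. Hence $\psi(\theta-\theta')\leq4/N$ on $B\times B$.

Put $z_\theta=e_{X_1}(\theta)-\varphi(\theta)$ and $v_\theta=(\bbE|z_\theta|^2)^{1/2}=(1-|\varphi(\theta)|^2)^{1/2}$. For $\theta,\theta'\in B'$,
$$\bbE|z_\theta-z_{\theta'}|^2\leq2\psi(\theta-\theta')\leq8/N\leq v_\theta v_{\theta'}\, ,$$
so that $\Ree\bbE(z_\theta\overline{z_{\theta'}})\geq v_\theta v_{\theta'}/2$. The function $g(\theta)=\one_{B'}(\theta)v_\theta/(1-\varphi(\theta))$ therefore satisfies
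$$\int|g|^2d\nu=\int_{B'}w\,d\nu\, ,\qquad\int(K^{(4)}g)\,\bar g\,d\nu\geq\frac12\Big(\int_{B'}w\,d\nu\Big)^2\, .$$
Thus $\int_{B'}w\,d\nu\leq2\lambda_j+C\delta_j$.

On $B\setminus B'$ we have $w\leq\sqrt{8w/N}\,/\psi$. Apply the Cauchy--Schwarz inequality and (\ref{low}) on each set $\{2^{-i-1}<\psi\leq2^{-i}\}$, $i<j$. This gives $\int_{B\setminus B'}w\,d\nu\leq Cb_j^*$, with $b_j^*$ as in (\ref{shell}), and proves the second inequality. The last assertion follows from (\ref{stab}) with $p=2$. \fin

The last lemma is a bound of the type of Fuk (1973), which we prove directly.

\begin{lem}\label{mart}
Assume $(H_2)$. For each $j$, let $g_0,\dots,g_{N-1}$ be random elements of $\mathbb{L}^2(\mu)$, with $g_k$ $\cF_k$-measurable. Assume that $\|g_k\|\leq\kappa$ and $\bbE\|g_k-g_l\|^2\leq\kappa^2|k-l|/N$, where $\kappa$ does not depend on $j$. Let $I_n=\sum_{k=1}^n\bbE_\mu(g_{k-1}\Delta_k)$. Then $\max_{n\leq N}|I_n|$ is negligible.
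\end{lem}
\noindent{\bf Proof of Lemma \ref{mart}:} By taking real and imaginary parts, projecting and scaling, we may suppose that $g_k\in\cH$ and $\kappa=1/2$. The increments of the martingale $(I_n)$ have conditional variances
$$v_k=\langle K_{k-1}g_{k-1},g_{k-1}\rangle/N\leq\tau^2/N\, .$$
Let $a=\lambda_j+\sqrt{\delta_j}$. Lemma \ref{aver} with $A_k=g_k\otimes g_k$ and Markov's inequality give
$$\bbP(v_1+\dots+v_N>a)\leq C\delta_j^2\, .$$

Fix $\eps>0$. Let $h:\bbR\to[0,1]$ be smooth, equal to $0$ for $|x|\leq\eps/2$ and to $1$ for $|x|\geq\eps$. The function $P(x,s)=\bbE\, h(x+\sqrt s\,Z)$, $s\geq0$, has bounded derivatives and satisfies $\partial_sP=\frac12\partial_x^2P$. Moreover $P(x,s)\geq1/2$ when $|x|\geq\eps$.

Let $\rho$ be the first $n$ such that $|I_n|\geq\eps$, or $n=N$, or $v_1+\dots+v_{n+1}>a$. It is a stopping time. By Taylor's formula, on $\{k\leq\rho\}$ the $k$-th increment of the process $P(I_n,a-v_1-\dots-v_n)$ has conditional mean at most $C(\bbE\|\Delta_1\|^3+v_k^2)$, with $C$ depending on $\eps$. Summing over $k$, we get $\frac12\bbP(|I_\rho|\geq\eps)\leq P(0,a)+CL_j$. Hence
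$$\bbP\Big(\max_{n\leq N}|I_n|\geq\eps\Big)\leq4\exp\Big(-\frac{\eps^2}{8a}\Big)+C(L_j+\delta_j^2)\, .$$
This is summable in $j$, by Lemma \ref{spec} and (\ref{stab}) with $p=4$. \fin

\noindent{\bf Proof of Theorem \ref{comp} (a), sufficiency of $(H_2)$:} For $j\geq j_0$ we have $\|D_k-\Pi_jD_k\|\leq\|u_{X_k}-\Pi_{j_0}u_{X_k}\|$. Apply the strong law of large numbers and let $j_0\to\infty$. We obtain
\begin{equation}\label{cut}
\frac1N\sum_{k=1}^N\|D_k-\Pi_jD_k\|^2\longrightarrow0\quad\mbox{almost surely.}
\end{equation}
Together with the strong law for $(\zeta_k^2)$, this shows that $\sum_{k\leq n}\|\Delta_k\|^2-n\tau^2/N$ tends to $0$ almost surely, uniformly in $n\leq N$.

Let $g_k$ be the projection of $Y_k$ on the closed ball of $\cH$ with center $0$ and radius $\tau+1$. This projection is $1$-Lipschitz, so Lemma \ref{mart} applies. If $Y_0,\dots,Y_{n-1}$ lie in the ball, then
$$\|Y_n\|^2=\sum_{k\leq n}\|\Delta_k\|^2+2I_n\, .$$
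By induction on $n$, almost surely for $j$ large, all the $Y_n$ with $n\leq N$ lie in the ball. Therefore
\begin{equation}\label{normY}
\max_{n\leq N}\big|\,\|Y_n\|^2-n\tau^2/N\,\big|\longrightarrow0\quad\mbox{almost surely.}
\end{equation}
Lemma \ref{approx} and (\ref{varsplit}), used for $N/2<n\leq N$, now give $\sigma_n-s_n=o(\sqrt n)$ almost surely. Since $s_n=O(\sqrt n)$, the claim follows. \fin

\noindent{\bf Proof of Theorem \ref{comp} (a), necessity of $(H_2)$:} As $|\sigma_n-s_n|^2\leq|\sigma_n^2-s_n^2|$, the hypothesis gives $\sigma_n-s_n=o(\sqrt n)$ almost surely.

We first show that $(\sigma_N-s_N)/\sqrt N$ is negligible. Fix integers $0\leq a<p$. Let $N_i=2^{a+pi}$ and $n_i=N_0+\dots+N_{i-1}$, so that $n_i\leq2^{1-p}N_i$. The variables $\tilde\sigma_i=\|\Sigma_{n_{i+1}}-\Sigma_{n_i}\|=\sigma_{N_i}\circ\vartheta^{n_i}$ are independent, and $\tilde\sigma_i$ has the law of $\sigma_{N_i}$. The triangle inequality in $\mathbb{L}^2(\mu)$ and in $\mathbb{L}^2(\bbP\otimes\mu)$ gives
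$$|\tilde\sigma_i-s_{N_i}|\leq|\sigma_{n_{i+1}}-s_{n_{i+1}}|+\sigma_{n_i}+s_{n_i}\, .$$
So $\limsup_i|\tilde\sigma_i-s_{N_i}|/\sqrt{N_i}\leq C2^{-p/2}$ almost surely. Given $\eps>0$, choose $p$ with $C2^{-p/2}<\eps$. By the second Borel--Cantelli lemma, $\sum_i\bbP(|\sigma_{N_i}-s_{N_i}|>\eps\sqrt{N_i})<\infty$. Summing over $a$ proves the assertion. By Lemma \ref{approx}, $(H_1)$ and (\ref{varsplit}), it follows that
\begin{equation}\label{negl}
\|Y_N\|^2-\tau^2\ \mbox{ is negligible.}
\end{equation}

We next compare $Y_N$ with a Gaussian vector by Lindeberg's method. Fix $\eps>0$. Let $F:\bbR\to[0,1]$ be smooth, with $F(x)=0$ for $|x-\tau^2|\leq\eps$ and $F(x)=1$ for $|x-\tau^2|\geq2\eps$. The function $H(y)=F(\|y\|^2)$ has bounded derivatives on $\cH$, and
$$H''(y)=2F'(\|y\|^2)\,{\rm Id}+4A(y)\, ,\qquad A(y)=F''(\|y\|^2)\,y\otimes y\, .$$
The map $A$ is bounded and Lipschitz for the Hilbert--Schmidt norm.

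Let $\Gamma_1,\dots,\Gamma_N$ be independent centered Gaussian vectors of $\cH$ with covariance $\bar K/N$, independent of the walk. Let $\Gamma$ be their sum, and let $W_k=Y_k+\sum_{l>k+1}\Gamma_l$. Then
$$\bbE H(Y_N)-\bbE H(\Gamma)=\sum_{k=0}^{N-1}\bbE\big(H(W_k+\Delta_{k+1})-H(W_k+\Gamma_{k+1})\big)\, .$$
Expand at $W_k$, and condition on $\cF_k$ and $(\Gamma_l)_{l>k+1}$. The terms of order one vanish. So do the terms containing $\rm Id$, because $K_k$ and $\bar K$ have the same trace. There remains
$$\frac2N\sum_{k=0}^{N-1}\bbE\langle K_k-\bar K,A(W_k)\rangle_\HS+O(L_j)\, .$$
Since $\bbE\|W_k-W_l\|^2\leq2\tau^2|k-l|/N$, Lemma \ref{aver} applies to a fixed multiple of the $A(W_k)$. Hence
\begin{equation}\label{lind}
\bbP\big(|\,\|\Gamma\|^2-\tau^2|>2\eps\big)\leq\bbP\big(|\,\|Y_N\|^2-\tau^2|>\eps\big)+C(\delta_j+L_j)\, .
\end{equation}
By (\ref{negl}), the right-hand side is square summable in $j$.

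Suppose that $\lambda_j>0$. Diagonalizing $\bar K$, we write $\|\Gamma\|^2$ as the sum of $\lambda_jZ^2$ and of an independent variable. A closed interval of length $4\eps$ cannot meet both $[0,\eps]$ and $(5\eps,\infty)$. So the left-hand side of (\ref{lind}) is at least
$$\min\big(\bbP(\lambda_jZ^2\leq\eps),\ \bbP(\lambda_jZ^2>5\eps)\big)\geq c_\eps\, e^{-5\eps/\lambda_j}\, ,$$
where $c_\eps>0$ does not depend on $j$ because $\lambda_j\leq\tau^2$. Therefore $\sum_je^{-10\eps/\lambda_j}<\infty$ for every $\eps>0$. Lemma \ref{spec} gives $(H_2)$. \fin

\noindent{\bf Proof of Theorem \ref{comp} (b):} The map $\Theta(\omega,y)=(\vartheta\omega,T^{X_1(\omega)}y)$ preserves $\bbP\otimes\mu$, and $D_k=D_1\circ\Theta^{k-1}$. By the ergodic theorem,
\begin{equation}\label{eta}
\frac1\ell\sum_{k=1}^\ell D_k^2\xrightarrow[\ell\to+\infty]{}\eta\quad\mbox{in }\mathbb{L}^1(\bbP\otimes\mu)\, ,
\end{equation}
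where $\eta$ is $\Theta$-invariant with mean $\tau^2$. As in Kakutani (1951), $\eta$ is an $\cI$-measurable function of $y$ alone. Indeed, by invariance, its conditional expectation given $\cF_n\otimes{\cal E}$ is $(\bbE\eta)\circ T^{S_n}$. This sequence is stationary and converges to $\eta$ in $\mathbb{L}^1$, so it does not depend on $n$.

We record two consequences of the strong law of large numbers. First, by (\ref{cut}) and the Cauchy--Schwarz inequality, almost surely,
\begin{equation}\label{two}
\sum_{k=1}^N\bbE_\mu\Big|\Delta_k^2-\frac{D_k^2}N\Big|\longrightarrow0\, ,\qquad\frac1N\sum_{k=1}^N\bbE_\mu|\Delta_k|\longrightarrow0\, .
\end{equation}
Second, for almost every $\omega$ and for all measurable functions $\beta_k:E\to[0,1]$, which may depend on $j$ and $\omega$,
\begin{equation}\label{three}
\frac1N\sum_{k=1}^N\bbE_\mu\beta_k\to0\quad\Longrightarrow\quad\frac1N\sum_{k=1}^N\bbE_\mu\big(\beta_k(D_k^2+\eta)\big)\to0\, .
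\end{equation}
To see this, bound $\beta_k(D_k^2+\eta)$ by $p\beta_k+(D_k^2+\eta-p)^+$, where $p$ is a positive integer. The $\mu$-integral of the last term is a function of $X_k$ alone, and its mean tends to $0$ as $p\to\infty$.

Fix $t\in\bbR$, $b>0$ and complex functions $\phi_j$ on $E$, not depending on $\omega$, with $|\phi_j|\leq\one_{\{\eta\leq b\}}$. For $0\leq k\leq N$, let
$$g_k=\phi_j\exp\Big(itY_k+\frac{t^2k\eta}{2N}\Big)\, .$$
We claim that
\begin{equation}\label{claim}
\max_{n\leq N}|\bbE_\mu g_n-\bbE_\mu\phi_j|\longrightarrow0\quad\mbox{almost surely.}
\end{equation}
With constants depending on $t$ and $b$, we have $|g_k|\leq C$ and
\begin{equation}\label{lip}
|g_k-g_l|\leq C\min\big(1,\ |Y_k-Y_l|+|k-l|/N\big)\, .
\end{equation}
Taylor's formula gives
$$g_k-g_{k-1}=it\,g_{k-1}\Delta_k-\frac{t^2}2\,g_{k-1}\Big(\Delta_k^2-\frac\eta N\Big)+O\Big(\Delta_k^2\min(1,|\Delta_k|)+\frac{|\Delta_k|}N+\frac1{N^2}\Big)\, .$$
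Integrate with respect to $\mu$ and sum over $k\leq n$. The first term tends to $0$ almost surely, uniformly in $n$, by Lemma \ref{mart}. So does the remainder, by (\ref{two}) and by (\ref{three}) with $\beta_k=\min(1,|\Delta_k|)$. In view of (\ref{two}), we are left with
$$\frac1N\sum_{k=1}^n\bbE_\mu\big(g_{k-1}(D_k^2-\eta)\big)\, .$$

Cut $\{1,\dots,N\}$ into blocks $J$ of fixed length $\ell$, a power of $2$. In each block, replace $g_{k-1}$ by its first value. The error tends to $0$, by (\ref{lip}) and by (\ref{three}) with $\beta_k=\min(1,\sum_{l\in J}|\Delta_l|+\ell/N)$ for $k\in J$. The block containing $n$ contributes at most $C\ell\max_{k\leq N}(\zeta_k^2+\tau^2)/N$, which tends to $0$ almost surely. The other blocks contribute at most
$$\frac CN\sum_J\bbE_\mu\Big|\sum_{k\in J}(D_k^2-\eta)\Big|\, .$$
Since $\mu$ and $\eta$ are invariant, the term indexed by $J$ depends only on $(X_k)_{k\in J}$. These terms are thus independent and identically distributed, and the expression converges almost surely to $C\,\bbE\,\bbE_\mu|\ell^{-1}\sum_{k\leq\ell}D_k^2-\eta|$. Letting $\ell\to\infty$ and using (\ref{eta}), we get (\ref{claim}).

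Now put
$$\Phi_j(t,n)=\bbE_\mu\exp\Big(\frac{itV_n}{\sqrt N}+itY_n\Big)-\bbE_\mu\exp\Big(\frac{itV_n}{\sqrt N}-\frac{t^2n\eta}{2N}\Big)\, .$$
We apply (\ref{claim}) for all rational $t$, all positive integers $b$ and all rational $v\in[0,1]$, with
$$\phi_j=\one_{\{\eta\leq b\}}\exp\Big(\frac{itV_{[vN]}}{\sqrt N}-\frac{t^2v\eta}2\Big)\, .$$
Since $\|V_n-V_{n'}\|\leq s_{|n-n'|}\leq C|n-n'|^{1/2}$, we have
$$|\Phi_j(t,n)|\leq|\bbE_\mu g_n-\bbE_\mu\phi_j|+2\mu(\eta>b)+C(t,b)\big(|v-n/N|+1/N\big)^{1/2}\, .$$
Take $b$ large, and then let $v$ range over a fine finite grid. We find that, almost surely, $\max_{n\leq N}|\Phi_j(t,n)|\to0$ for every rational $t$.

Each $\Phi_j(\cdot,n)$ is the difference of two characteristic functions. By $(H_1)$ and (\ref{normY}), for almost every $\omega$ the corresponding second moments are bounded uniformly in $j$ and $n\leq N$. The convergence is therefore uniform for $t$ in compact sets. For $N/2<n\leq N$, replace $t$ by $t\sqrt{N/n}$ and use Lemma \ref{approx}. This yields (\ref{merge}). \fin

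\noindent{\bf Proof of Theorem \ref{comp} (c):} Any sequence of integers $n$ tending to infinity has a subsequence along which the indices $j$, defined by $2^{j-1}<n\leq2^j$, are distinct and satisfy $\sum q_j<\infty$. Then $(H_2)$ holds with $j$ restricted to these indices. The proofs of Lemma \ref{mart}, of the sufficiency in (a) and of (b) apply without change to the restricted indices. They give almost sure convergence along the subsequence, and hence convergence in probability of the whole sequence. \fin

\end{document}
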